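\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,bm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{hyp}[thm]{Hypothesis}
\newtheorem{example}[thm]{Example}
\newcommand{\mb}{\mathbb}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\ov}{\overline}
\newcommand{\sz}{\mathsf z}
\newcommand{\bp}{{\bm p}}
\newcommand{\bq}{{\bm q}}
\newcommand{\bv}{{\bm v}}
\newcommand{\bxi}{{\bm\xi}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Aff}{{\rm Aff}}

\title{Gluing Stable Affine Vortices in Arbitrary Codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a Kuranishi chart at every point of the moduli space of stable affine vortices, over the complex plane or over the upper half plane with a Lagrangian boundary condition. The combinatorial type, the index and the cokernel are arbitrary. In particular, near a regular point the moduli space is a finite quotient of the product of a ball with a toric space of gluing parameters. This extends a theorem of G. Xu on rigid regular configurations of codimension one.
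\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The symplectic vortex equation \cite{CGS,Mu} is a gauged version of the Cauchy--Riemann equation, with target a Hamiltonian $K$-manifold $V$. When the area of the domain tends to infinity, its solutions approach holomorphic curves in the symplectic quotient $X$, except near finitely many points. At those points vortices over the plane or the half plane can split off \cite{GS,WaX}. These are the {\it affine vortices}. Salamon proposed that counting them should deform the Kirwan map. This has been carried out by Woodward in the algebraic setting \cite{Wo} and by Xu for monotone quotients of contractible targets \cite{Xu2}. An open-string version is due to Woodward--Xu \cite{WoX}.

The moduli space of affine vortices has a compactification by stable objects \cite{Z2,WaX}. A stable object is a tree with three kinds of components: holomorphic curves in $X$, affine vortices, and holomorphic curves in $V$. Its nodes cannot be smoothed independently, and the space of gluing parameters is in general a singular toric space \cite{MW}.

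The local structure of the compactification is known in special cases. Venugopalan--Xu \cite{VX}, building on \cite{Z2}, treat objects without nodes. Xu \cite{Xu} considers a single holomorphic disk in $X$ with affine vortices attached. He proves that if the domain is stable and the linearization is surjective of index zero, then a neighborhood is a half-open interval. In a related setting, Gonz\'alez--Woodward \cite{GW} glue sphere bubbles to a regular vortex over a compact curve, where curves in $X$ do not occur. A general gluing construction over $\mb C$ was announced in \cite{Xu}. To our knowledge it has not appeared, and the later construction of Tian--Xu \cite{TX} works stratum by stratum in order to avoid it.

In this paper we remove the restrictions on the codimension, the index, the cokernel and the stability of the domain. The precise form of the following result is Theorem \ref{main}.

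\begin{thm}
Let $(V,\omega,\mu)$ be a Hamiltonian $K$-manifold such that $K$ acts freely on $\mu^{-1}(0)$. Let $\ov{\mc M}$ be the moduli space of marked stable affine vortices over $\mb C$, or over $\mb H$ with boundary on an invariant Lagrangian $L_V\subset\mu^{-1}(0)$. Let $\bp\in\ov{\mc M}$ be any point, $\Gamma$ its combinatorial type, $\mc G_\Gamma$ the space of gluing parameters, and $H^0_\bp$, $H^1_\bp$ the deformation and obstruction spaces.

Then a neighborhood of $\bp$ is homeomorphic to $s^{-1}(0)/\Aut(\bp)$, where $s$ is an equivariant Kuranishi map from a neighborhood of the origin in $\mc G_\Gamma\times H^0_\bp$ to $H^1_\bp$. In particular, if $\bp$ is regular, then it has a neighborhood homeomorphic to a neighborhood of the origin in $(\mc G_\Gamma\times H^0_\bp)/\Aut(\bp)$.
\end{thm}

The proof uses pregluing and the implicit function theorem, as does \cite{Xu}. Two changes make arbitrary trees tractable.

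First, we use the Lorentz space $L^{2,1}$ in place of weighted Sobolev spaces. Every component enters the glued domain through an affine map. The $L^{2,1}$-norm of a one-form is invariant under such maps, and the $L^{2,1}$-norm of $\ov\partial\xi$ controls the oscillation of $\xi$. One norm therefore serves for all trees and all gluing parameters. This space is familiar from the regularity theory and neck analysis of harmonic maps \cite{He,LR}.

Second, the nonlinear part of the equation is bounded by $C\|\bxi\|_{L^\infty}\|\bxi\|$; compare \cite[Section 3.5]{MS}. To prove that a nearby solution arises from gluing, it is then enough to find a gauge in which its distance from the approximate solution is small in $C^0$ and finite in the Banach norm. This replaces the adiabatic estimates of \cite[Appendix B]{Xu}.

\subsection{Scope and related techniques}

We allow all domain-dependent invariant tame almost complex structures, with no normalization near the nodes. The Kuranishi map is smooth along $H^0_\bp$, with derivatives continuous in the gluing parameter, which is the regularity considered in \cite{Sw}. We do not construct coordinate changes between charts, and we do not treat orbifold quotients or superpotentials.

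Several ingredients are borrowed. The splitting of the linearization into a Cauchy--Riemann operator and an invertible operator comes from \cite{GS,Z2,Xu}. Thickening by an obstruction space follows \cite{FO,LT,Pa}. We make the thickening gauge invariant by parallel transport, in the spirit of holonomy perturbations \cite{Fl}. The appendix adapts the isoperimetric arguments of \cite{GS,Z1,WaX} to our almost complex structures.

\section{Stable Affine Vortices}

\subsection{The vortex equation}

Let $K$ be a compact Lie group, and identify $\mf k$ with its dual by an invariant inner product. Write $\mc X_\eta$ for the vector field on $V$ generated by $\eta\in\mf k$, so that $\langle d\mu(\xi),\eta\rangle=\omega(\mc X_\eta,\xi)$.

\begin{hyp}
$K$ acts freely on $Z=\mu^{-1}(0)$. The submanifold $L_V\subset Z$ is the preimage of a properly embedded Lagrangian $L\subset X=Z/K$.
\end{hyp}

Choose an invariant neighborhood $U$ of $Z$ and an equivariant retraction $U\to Z$ which, together with $\mu$, identifies $U$ with a fibrewise convex neighborhood of $Z\times\{0\}$ in $Z\times\mf k$. Let $\pi:U\to X$ be the induced map. For an invariant tame almost complex structure $J$ put $M\eta=d\mu(J\mc X_\eta)$. Then $\langle M\eta,\eta\rangle=\omega(\mc X_\eta,J\mc X_\eta)\ge0$. Near $Z$ this form is positive definite, and
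\begin{equation}\label{split}
TV=H\oplus\mc X_{\mf k}\oplus J\mc X_{\mf k},\qquad H=\ker d\mu\cap\ker(d\mu\circ J).
\end{equation}
Since $H|_Z\cong\pi^*TX$, the structure $J$ induces a tame almost complex structure on $X$.

All our arguments take place in a compact subset of $V$, with $J$ in a compact family. Constants may depend on these and may change from line to line. We shrink $U$ so that, over this compact subset, \eqref{split} and the positivity of $M$ hold uniformly on $U$.

Let $\mb A$ be $\mb C$ or the closed upper half plane $\mb H$, with coordinate $z=s+it$. Disks and annuli are always intersected with $\mb A$. A {\it gauged map} $\bv=(u,A)$ consists, in a gauge, of a map $u$ to $V$ with $u(\partial\mb A)\subset L_V$ and a connection $A=d+a$. Write $d_Au=du+\mc X_a=v_sds+v_tdt$. An {\it affine vortex} is a smooth solution of
\begin{equation}\label{vortex}
v_s+Jv_t=0,\qquad *F_A+\mu(u)=0
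\end{equation}
with relatively compact image and finite energy $\int\mf e$, where $\mf e=\omega(v_s,Jv_s)+|\mu(u)|^2$. For a solution,
\begin{equation}\label{energy}
\mf e\,ds\,dt=u^*\omega-d\langle\mu(u),a\rangle=(\pi\circ u)^*\omega_X+d\big(\varpi(d_Au)\big).
\end{equation}
The last expression holds where $u\in U$. In it, $\varpi$ is the invariant primitive of $\omega-\pi^*\omega_X$ given by the radial homotopy formula. It satisfies $|\varpi|\le C|\mu|$ and $\varpi(\mc X_\eta)=-\langle\mu,\eta\rangle$. For an affine vortex, the orbit $Ku(z)$ converges to a point of $X$ as $z\to\infty$ (Lemma \ref{end}).

\subsection{Scaled curves and gluing parameters}

\begin{defn}
A {\it marked scaled curve} consists of a finite rooted tree and the following data. Each vertex $\alpha$ carries a surface $\Sigma_\alpha\in\{\mb C,\mb H\}$ and a {\it scale} in $\{0,1,\infty\}$. Each vertex $\alpha$ other than the root carries a point $n_\alpha\in\Sigma_{\alpha^-}$, where $\alpha^-$ is its parent. The surfaces of scale $0$ and $1$ carry labelled marked points. We require:
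\begin{enumerate}
\item The root and the children of vertices of scale $\infty$ have scale $1$ or $\infty$. All other vertices have scale $0$.
\item If $\alpha$ is not the root, then $\Sigma_\alpha=\mb H$ exactly when $n_\alpha$ is a boundary point.
\item The points $n_\alpha$ and the marked points, together called {\it special points}, are distinct.
\end{enumerate}
The discrete data form the {\it type} $\Gamma$. An isomorphism is affine on each component, is a translation on each component of scale $1$, and preserves all the data.
\end{defn}

We attach $\infty\in\ov\Sigma_\alpha=\Sigma_\alpha\cup\{\infty\}$ to $n_\alpha$. The resulting points, and also the point $\infty$ of the root, are called {\it nodes}. A point is {\it near} if it lies on a component of scale $0$ or is a finite point of a component of scale $1$. All other points are {\it far}.

A {\it gluing parameter} $\lambda=(\delta,\epsilon)$ consists of a number $\delta_\alpha$ for each vertex other than the root and a number $\epsilon_\alpha$ for each vertex of scale $\infty$. They lie in $[0,\infty)$ if $\Sigma_\alpha=\mb H$, and in $\mb C$ otherwise. Put $\epsilon_\alpha=1$ for vertices of scale $1$, and define
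\[
\mc G_\Gamma=\big\{(\delta,\epsilon)\ \big|\ \epsilon_{\alpha^-}=\delta_\alpha\epsilon_\alpha\text{ whenever $\alpha^-$ has scale }\infty\big\}.
\]
These are the balanced gluing parameters of \cite{MW}, extended to unstable trees.

\begin{example}
A type is {\it simple} in the sense of \cite{Xu} if the root is a half plane of scale $\infty$ and all other vertices have scale $1$. Then $\mc G_\Gamma=[0,\infty)$. Suppose instead that the root is a plane of scale $\infty$ with exactly two children, both of scale $\infty$, and that all other vertices have scale $1$. Then $\mc G_\Gamma$ is the quadric cone $\{\delta_1\epsilon_1=\delta_2\epsilon_2\}\subset\mb C^4$, which is not a topological manifold.
\end{example}

Let $W$ be the vector space of displacements of the special points, where boundary points move along the boundary. For small $(\lambda,w)\in\mc G_\Gamma\times W$ define
\[
\mc C_{\lambda,w}=\Big\{(\sz_\alpha)\in\prod_\alpha\ov\Sigma_\alpha\ \Big|\ \sz_{\alpha^-}=n_\alpha+w_\alpha+\delta_\alpha\sz_\alpha\Big\},\qquad \mc C_\lambda=\mc C_{\lambda,0}.
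\]
For $\delta_\alpha=0$ the equation means that $\sz_{\alpha^-}=n_\alpha+w_\alpha$ or $\sz_\alpha=\infty$. The displaced marked points are placed using the coordinates $\sz_\alpha$.

The components of $\mc C_{\lambda,w}$ correspond to the subtrees left after deleting the edges with $\delta_\alpha=0$. Let $\alpha$ be the vertex of such a subtree closest to the root. If $\epsilon_\alpha$ is defined and nonzero, we give the component scale $1$ and the coordinate $\sz_\alpha/\epsilon_\alpha$. Otherwise we give it the scale of $\alpha$ and the coordinate $\sz_\alpha$. This makes $\mc C_{\lambda,w}$ a marked scaled curve, of a type $\Gamma_\lambda$. For each vertex $\alpha'$ of scale $1$, the relations in $\mc G_\Gamma$ show that $\sz_{\alpha'}$ is a translate of the coordinate of its component.

A {\it presentation} of a curve is an isomorphism with some $\mc C_{\lambda,w}$. Let $\Aff$ be the product of the affine groups of the $\Sigma_\alpha$, with only translations allowed at scale $1$, and let $\mf{aff}$ be its Lie algebra. An element $g\in\Aff$ near the identity changes a presentation by replacing each $\sz_\alpha$ with $g_\alpha(\sz_\alpha)$.

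\subsection{Almost complex structures and the moduli space}

We fix a {\it family of almost complex structures}. It assigns an invariant tame $J$ to every point of every marked scaled curve, compatibly with isomorphisms. In each family $\mc C_{\lambda,w}$ we require that, near any point of $\mc C_{0}$, $J$ is a smooth function of $w$ and of the coordinates $\sz_\alpha\in\ov\Sigma_\alpha$ of the components through that point. All derivatives must be continuous in $\lambda$. Examples are constant families, and pullbacks under stabilization of smooth families on the universal curve as in \cite[Definition 2.16]{Xu}.

\begin{defn}
A {\it stable affine vortex} is a marked scaled curve with
\begin{itemize}
\item a holomorphic sphere or disk in $(X,L)$ on each component of scale $\infty$,
\item an affine vortex on each component of scale $1$, and
\item a holomorphic sphere or disk in $(V,L_V)$ on each component of scale $0$.
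\end{itemize}
The values must agree in $X$ at far nodes and in $V$ at near nodes. A component of zero energy must have at least one special point if its scale is $1$. Otherwise it must have at least two, where interior points of $\mb H$ count twice.
\end{defn}

A gauge transformation of a vortex acts on an attached tree of scale $0$ through its value at the node. In other words, bubbles map to the fibre, as in \cite{GW}. In \cite{Xu} each component of scale $0$ is recorded as a $K$-orbit of maps. The two conventions agree unless a node is mapped to a point with nontrivial stabilizer, which cannot happen for simple types.

Let $\ov{\mc M}$ be the set of stable affine vortices up to isomorphism and gauge, with the surface of the root and the numbers of boundary and interior marked points fixed. An automorphism which preserves a vortex component acts trivially on it. Indeed, it is a translation preserving a special point or a finite nonzero measure, and the action of $K$ is free near infinity. It follows, as for stable maps, that $\Aut(\bp)$ is finite.

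\begin{defn}\label{gromov}
A sequence $\bp_k$ {\it converges} to $\bp$ if its images lie in a compact set and, for large $k$, it has presentations with $(\lambda_k,w_k)\to0$ in the family attached to $\bp$, such that the following hold.
\begin{enumerate}
\item Let $\alpha$ have scale $1$. In suitable gauges, $a_k\to a$ locally uniformly on $\Sigma_\alpha$. In the same gauges, $u_k\circ\sz_{\alpha'}^{-1}\to u$ locally uniformly away from the nodes, for $\alpha'=\alpha$ and for all descendants $\alpha'$ of $\alpha$.
\item Let $\alpha$ have scale $\infty$. Then $Ku_k\circ\sz_\alpha^{-1}\to u$ as maps to $V/K$, locally uniformly away from the nodes.
\item The energies converge.
\end{enumerate}
A subset of $\ov{\mc M}$ is closed if it contains the limits of its convergent sequences.
\end{defn}

This is the convergence of \cite{Z2} and \cite[Definition 2.15]{Xu}, with the reparametrizations written as $\sz_\alpha^{-1}$. Elliptic regularity improves (1) to smooth convergence modulo gauge away from the nodes. The condition on the images is automatic under the usual convexity assumption on $V$ \cite{CGMS}.

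\section{Statement of the Main Result}

\subsection{The linearized operator}

Unless indicated otherwise, $\|f\|$ denotes the norm of the Lorentz space $L^{2,1}(\mb A)$:
\[
\|f\|=\int_0^\infty {\rm Area}\{|f|>t\}^{1/2}\,dt.
\]
We use the following standard facts \cite[Section 1.4]{Gr}. The space is a Banach lattice in which test functions are dense. Its dual is weak $L^2$, which contains $1/|z|$. A linear operator bounded on $L^p$ for all $1<p<\infty$ is bounded on $L^{2,1}$. Finally, for $\rho\neq0$ and $p>2$,
\begin{equation}\label{lorentz}
\|\rho f(\rho\,\cdot+c)\|=\|f\|,\qquad \|f\|_{L^2}\le\|f\|\le C_p\,{\rm Area}({\rm supp}f)^{\frac12-\frac1p}\|f\|_{L^p}.
\end{equation}
In particular the function
\[
\theta=\sum_\alpha\frac{|d\sz_\alpha|}{1+|\sz_\alpha|^2}
\]
on $\mc C_\lambda$ has norm bounded independently of $\lambda$. The derivative of $J$ along the domain is at most $C\theta$.

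From now on fix $\bp\in\ov{\mc M}$, of type $\Gamma$. Choose the coordinates $\sz_\alpha$ so that $\Aut(\bp)$ acts on them by permutations and rotations. Define a diffeomorphism $\Phi_w:\mc C_\lambda\to\mc C_{\lambda,w}$ by
\[
\sz_{\alpha^-}\mapsto\sz_{\alpha^-}+\chi(|\sz_{\alpha^-}-n_\alpha|)\,w_\alpha
\]
around each $n_\alpha$, where $\chi$ is a fixed cut-off function with small support, equal to $1$ near $0$. On the neck this formula leaves $\sz_\alpha$ unchanged, so the local definitions fit together. Let $j_w$ be the pulled back complex structure and $\sigma_w$ the Jacobian of $\Phi_w$. They are bounded uniformly in $\lambda$, and so are all their $w$-derivatives. On $\mc C_\lambda$ the equation becomes
\begin{equation}\label{pulled}
(d_Au)^{0,1}=0,\qquad *F_A+\sigma_w\mu(u)=0,
\end{equation}
where the $(0,1)$-part refers to $j_w$ and to the pulled back $J$. Norms, stars and divergences always refer to the Euclidean coordinates of the components of $\mc C_\lambda$.

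We regard maps on components of scale $0$ and $\infty$ as gauged maps for the trivial group, with targets $V$ and $X$. A {\it configuration} is a collection of gauged maps on the components which match at the nodes. Let $\mc B$ be the space of its variations $\bxi=(\xi,\beta)$, with $\beta=\eta\,ds+\zeta\,dt$, such that $\xi\in TL_V$ and $\zeta=0$ on the boundary, and
\[
\|\bxi\|_{\mc B}=\|\bxi\|_{L^\infty}+\|\nabla^A\bxi\|+\|\beta\|+\|d\mu(\xi)\|+\|d\mu(J\xi)\|<\infty.
\]
Here we sum over the components, and $\nabla^A$ is induced by $A$ and an invariant Levi-Civita connection. We also require that $\xi$ matches at near nodes and that $d\pi(\xi)$ matches at far nodes. These values exist by Lemmas \ref{model} and \ref{end}. Let $\mc E$ be the $L^{2,1}$-space of triples consisting of a $(0,1)$-form with values in $u^*TV$ and two $\mf k$-valued functions. We call the three entries {\it rows}.

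Linearizing \eqref{pulled} and adding the Coulomb condition gives $D:\mc B\to\mc E$,
\begin{equation}\label{D}
D\bxi=\Big((\nabla^A\xi+\mc X_\beta)^{0,1}+Q\xi,\ \ *d_A\beta+\sigma_w d\mu(\xi),\ \ {\rm div}_A\beta+d\mu(J\xi)\Big),
\end{equation}
where $Q$ is a bundle map with $|Q|\le C(|d_Au|+\theta)$. At $\bp$ we also differentiate in $w$ and obtain
\[
D_\bp:W\oplus\mc B\to\mc E .
\]

\begin{prop}\label{fredholm}
\begin{enumerate}
\item $D_\bp$ is a Fredholm operator.
\item Infinitesimal changes of presentation embed $\mf{aff}$ in $\ker D_\bp$.
\item Suppose that $\Gamma$ is simple and stable, and that $J$ is as in \cite{Xu}. Then $\bp$ is regular in the sense of \cite[Definition 3.2]{Xu} exactly when $D_\bp$ is onto. In that case its index equals $\dim(\ker D_\bp/\mf{aff})$.
\end{enumerate}
\end{prop}

The proof is given in Subsection \ref{pffred}.

\begin{defn}
Put $H^0_\bp=\ker D_\bp/\mf{aff}$ and $H^1_\bp={\rm coker}\,D_\bp$. We call $\bp$ {\it regular} if $H^1_\bp=0$.
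\end{defn}

\subsection{The local model}

\begin{thm}\label{main}
For every $\bp\in\ov{\mc M}$ there are an $\Aut(\bp)$-invariant open neighborhood $\mc O$ of the origin in $\mc G_\Gamma\times H^0_\bp$, an equivariant map $s:\mc O\to H^1_\bp$, and a map
\[
\Psi:s^{-1}(0)/\Aut(\bp)\to\ov{\mc M}
\]
with the following properties.
\begin{enumerate}
\item $s(\lambda,x)$ is smooth in $x$. The map $s$ and all its $x$-derivatives are continuous on $\mc O$. Moreover $s(0,0)=0$ and $\partial_xs(0,0)=0$.
\item $\Psi$ is a homeomorphism onto an open neighborhood of $\bp=\Psi(0,0)$.
\item $\Psi(\lambda,x)$ has type $\Gamma_\lambda$.
\end{enumerate}
\end{thm}

The points of $\mc O$ parametrize solutions of the perturbed equation \eqref{thick} below, and $s$ is the coefficient of the perturbation.

\begin{cor}
A regular point $\bp$ has a neighborhood homeomorphic to $\mc O/\Aut(\bp)$, and it is a limit of affine vortices with smooth domain. If in addition $\Gamma$ is simple and stable, then $\bp$ has a neighborhood homeomorphic to $[0,1)\times H^0_\bp$.
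\end{cor}

\begin{proof}
Here $s=0$. Choose positive numbers $\epsilon_\alpha\to0$ at the vertices of scale $\infty$, with each ratio $\epsilon_{\alpha^-}/\epsilon_\alpha$ tending to zero. This shows that parameters with no vanishing coordinate accumulate at the origin of $\mc G_\Gamma$. A stable domain has no automorphisms.
\end{proof}

By Proposition \ref{fredholm}(3), the case $H^0_\bp=0$ of the last assertion is \cite[Theorem 3.3]{Xu}.

\section{Analytic Preparations}

\subsection{An exponential map}

Choose a metric on $X$ for which $L$ is totally geodesic, and let $\exp^X$ be its exponential map.

\begin{lemma}\label{exp}
There is an equivariant smooth map $\exp$ from a neighborhood of the zero section of $TV$ to $V$, with $\exp_x0=x$ and $d_0\exp_x={\rm Id}$, such that for $x$ near $Z$
\[
\mu(\exp_x\xi)=\mu(x)+d\mu(\xi),\qquad \pi(\exp_x\xi)=\exp^X(d\pi(\xi)).
\]
\end{lemma}

\begin{proof}
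Fix a connection on $Z\to X$. For $\xi\in T_xZ$ with vertical part $\mc X_\eta$, follow the horizontal lift of the geodesic with velocity $d\pi(\xi)$ for unit time, and then apply $e^\eta$. On $U\subset Z\times\mf k$ take the product of this map with addition in $\mf k$. Away from $Z$, interpolate with the exponential map of an invariant metric, using its normal coordinates and an invariant cut-off function.
\end{proof}

In particular $\exp$ maps $TZ$ to $Z$ and $TL_V$ to $L_V$. We write $\exp_\bv\bxi=(\exp_u\xi,A+\beta)$. For small $\bxi$, this configuration matches at the nodes exactly when $\bxi$ satisfies the linear matching conditions. Equivariance gives
\begin{equation}\label{dexp}
d_{A+\beta}(\exp_u\xi)=E_1\,d_Au+E_2\,\nabla^A\xi+\mc X_\beta,
\end{equation}
where $E_1$ and $E_2$ are the horizontal and vertical derivatives of $\exp$ at $\xi$.

\subsection{Model operators and patches}\label{patches}

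In the next lemma all functions in the domains are real on $\partial\mb A$.

\begin{lemma}\label{model}
\begin{enumerate}
\item Let $\mc W$ be the space of $h:\mb A\to\mb C^n$ with $\|h\|_{L^\infty}+\|\nabla h\|<\infty$. Its elements extend continuously to $\mb A\cup\{\infty\}$, and those which are constant near a given finite set are dense. The operator $\ov\partial:\mc W\to L^{2,1}$ is onto, and its kernel consists of the constants.
\item Let $M_0\in{\rm End}(\mf k)$ have positive definite symmetric part. On pairs of $\mf k\otimes\mb C$-valued functions, the operator
\[
D^G=\begin{pmatrix}2\ov\partial&1\\ M_0&2\partial\end{pmatrix}
\]
is an isomorphism from $\{\psi\mid\|\psi\|+\|\nabla\psi\|<\infty\}$ to $L^{2,1}$. Moreover $\|\psi\|_{L^\infty}\le C\|\nabla\psi\|$ on this space.
\end{enumerate}
\end{lemma}

\begin{proof}
Reflection reduces both parts to $\mb A=\mb C$. The Cauchy transform maps $L^{2,1}$ to $L^\infty$, because $1/z$ lies in the dual space. Its gradient is bounded on $L^{2,1}$ by the Calder\'on--Zygmund inequality. By density, its values are continuous functions vanishing at infinity. Liouville's theorem shows that every $h\in\mc W$ is a constant plus the Cauchy transform of $\ov\partial h$. If $\chi_r$ cuts off at distance $r$ from a point $c$, then $\|d\chi_r\|$ is independent of $r$. Hence $\chi_r(h-h(c))\to0$ in $\mc W$, which proves the density statement.

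The inverse of $D^G$ is
\[
(\Delta-M_0)^{-1}\begin{pmatrix}2\partial&-1\\ -M_0&2\ov\partial\end{pmatrix}.
\]
This operator and its first derivatives are Mikhlin multipliers, so they are bounded on $L^{2,1}$. The last inequality follows from the first paragraph.
\end{proof}

A {\it patch} of a configuration is an open subset $O$ of a component, with a gauge over $O$ in which $u$ stays in a small neighborhood of a point $x$, together with a constant structure $J_0$ from our compact family. If $O$ meets the boundary, we take $x\in L_V$ and use charts in which the Lagrangian is linear. Otherwise we regard $O$ as a subset of $\mb C$. On a patch we represent $\bxi$ by a vector valued function $\psi=(\psi^H,\psi^G)$ as follows.
\begin{itemize}
\item On a component of scale $0$ or $\infty$, put $\psi^H=\xi$, written in a chart, and $m=|du|+\theta$. There is no $\psi^G$.
\item On a {\it near patch} in a component of scale $1$, put $\psi^H=(\xi,\eta-i\zeta)$ and $m=|du|+|a|+\theta+1$. Again there is no $\psi^G$.
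\item On a {\it far patch} in a component of scale $1$ we require $x\in Z$. Write $\xi=\xi^H+\mc X_f+J\mc X_{f'}$, using \eqref{split} at $u(z)$ for the structure $J$ at $z$. Put $\psi^H=d\pi(\xi^H)$, written in a chart of $X$, and
\[
\psi^G=(f+if',\ \eta+i\zeta),\qquad m=|du|+|a|+\theta+|\mu(u)|.
\]
\end{itemize}
We represent $\mc E$ in the same way, after evaluating the first row on $2\partial_s$. The {\it model operator} is $D^{\rm mod}=2\ov\partial\oplus D^G$, formed with $J_0$ at $x$ and acting on the spaces of Lemma \ref{model}. Put
\[
{\rm osc}=\sup_O\big({\rm dist}(u,x)+|J-J_0|\big),\qquad {\rm size}(O)={\rm osc}+\|m\|_{L^{2,1}(O)}.
\]

The frames just used have covariant derivatives bounded by $Cm$. On a far patch,
\[
d\mu(\xi)=d\mu(\mc X_f)+Mf',\qquad d\mu(J\xi)=Mf-d\mu(\mc X_{f'}),\qquad |d\mu(\mc X_f)|\le C|\mu||f|.
\]
These expressions do not involve $\psi^H$. Comparing with \eqref{D} we find, in all three cases,
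\begin{equation}\label{compare}
|D\psi-D^{\rm mod}\psi|\le C({\rm osc}+|w|)\big(|\nabla\psi|+|\psi^G|\big)+Cm|\psi|.
\end{equation}
In the rows belonging to $\psi^H$ the term $|w|$ comes only from $j_w$. It disappears if we use the coordinate $\Phi_w$ for the entries coming from $\xi$. The same formulas show that the norm of $\mc B$ is equivalent to the model norm for sections supported in a patch of small size.

\begin{lemma}\label{parametrix}
There is $\tau_0>0$ with the following property. Let $|w|\le\tau_0$, and let the curve be covered by patches of size at most $\tau_0$, each containing at most one node. The patches on the two branches at a node count as one. Let $\chi_j$ be a subordinate partition of unity, with one $\chi_j$ equal to $1$ near each node. Then:
\begin{enumerate}
\item $\|\bxi\|_{\mc B}\le C\big(\|D\bxi\|+\sum_j\||d\chi_j|\,\bxi\|\big)$ for all $\bxi\in\mc B$.
\item For each $y\in\mc E$ there are $\psi_j$ of model norm at most $C\|y\|$ such that $\bxi=\sum\chi_j\psi_j$ lies in $\mc B$ and
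\[
D\bxi=y+\sum_j[D,\chi_j]\psi_j.
\]
\end{enumerate}
The constant $C$ depends on the cover only through the number of patches.
\end{lemma}

\begin{proof}
By \eqref{compare}, the operator $D^{\rm mod}+1_O(D-D^{\rm mod})$ differs from $D^{\rm mod}$ by at most $C\tau_0$ in operator norm. By Lemma \ref{model} and a Neumann series, it is uniformly invertible on the subspace where $\psi^H$ vanishes at a chosen point. In the case of $\mb H$ the point must lie in $\mb R\cup\{\infty\}$. For (1), apply this to $\chi_j\bxi$, with the point outside its support. For (2), solve $D\psi_j=y$ on each patch, with $\psi_j^H=0$ at the node if the patch contains one. The matching conditions then hold.
\end{proof}

From now on we assume $|w|\le\tau_0$.

\subsection{Gauge fixing}

Put $f^\#(z)=\|f\|_{L^8(B_1(z))}$. An infinitesimal gauge transformation $\gamma$ acts by $(\mc X_\gamma,-\nabla^A\gamma)$. The third row of \eqref{D} sends this variation to $(-\Delta_A+M)\gamma$.

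\begin{lemma}\label{green}
Let $\bv$ be a smooth gauged map on $\mb A$ with $|F_A|\le C_0$, and with $u\in U$ outside $n$ disks of radius $R$. Let $f_0$ be a function and $f_1$ a one-form, both with values in $\mf k$, with $f_0^\#$ and $f_1^\#$ bounded. Then there is a solution $\gamma$, linear in $(f_0,f_1)$, of
\[
\int\langle\nabla^A\gamma,\nabla^A\phi\rangle+\langle M\gamma,\phi\rangle=\int\langle f_1,\nabla^A\phi\rangle+\langle f_0,\phi\rangle\qquad\forall\phi\in C_c^\infty(\mb A,\mf k),
\]
such that
\[
\big(|\gamma|+|\nabla^A\gamma|\big)^\#(z)\le C\int e^{-c|z-z'|}\big(|f_0|+|f_1|\big)^\#(z')\,dz'.
\]
The constants depend on $\bv$ only through $C_0$, $n$ and $R$.
\end{lemma}

\begin{proof}
By linearity and summation we may assume that the data are supported in a unit square containing a point $z_0$. We have $M\ge0$ everywhere, and $M$ is uniformly positive outside the disks. The inequalities of Kato and Poincar\'e therefore show that the left side is uniformly coercive on $W^{1,2}$. The Lax--Milgram theorem gives $\gamma$. Test with $e^{2c\min(|z-z_0|,t)}\gamma$ for small $c$, and let $t\to\infty$. This bounds $e^{c|z-z_0|}(|\gamma|+|\nabla^A\gamma|)$ in $L^2$. In a radial gauge on a disk of radius $2$ the form $a$ is bounded, so the local $W^{1,8}$-estimate for the Neumann Laplacian applies uniformly.
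\end{proof}

We record two consequences for an affine vortex. If $f_1=0$ and $f_0\in C_c^\infty$, then $\gamma$ is smooth, satisfies the Neumann condition, and decays exponentially in local $W^{2,8}$-norms. Hence $(\mc X_\gamma,-\nabla^A\gamma)\in\mc B$. Conversely,
\begin{equation}\label{nogauge}
(\mc X_\gamma,-\nabla^A\gamma)\in\mc B\ \text{ and }\ (-\Delta_A+M)\gamma=0\quad\Longrightarrow\quad\gamma=0.
\end{equation}
Indeed, $|\gamma|^2$ is then subharmonic and has zero normal derivative. It tends to zero at infinity, because $M\gamma=d\mu(J\mc X_\gamma)$ does.

\subsection{Proof of Proposition \ref{fredholm}}\label{pffred}

By Lemma \ref{end}, every point of $\mc C_0$ lies in patches of arbitrarily small size. The terms involving $d\chi_j$ in Lemma \ref{parametrix} are compact, by Rellich's theorem and \eqref{lorentz}. This proves (1).

Next we show that
\begin{equation}\label{firstrow}
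\mc E={\rm Im}\,D_\bp+\mc E_c,
\end{equation}
where $\mc E_c$ consists of the smooth first rows with compact support away from the nodes and the boundary. The right side is closed by (1). A functional annihilating it is given by a pair $(f,f')$ of $\mf k$-valued functions on each vortex component. Testing on $(\xi,0)$ gives $\langle f,d\mu(\xi)\rangle+\langle f',d\mu(J\xi)\rangle=0$, so the pair vanishes near infinity. Testing on $(0,\beta)$ shows that it solves a Cauchy--Riemann system. It therefore vanishes by unique continuation.

For (2), differentiate a path of presentations of $\bp$. Modulo gauge we get $(\dot w,\iota_Yd_Au,\iota_YF_A)$, where $Y$ is a vector field which is tangent to the boundary, vanishes at the finite nodes, and is affine near infinity. At scale $1$ it is constant near infinity. This variation lies in $W\oplus\mc B$ by Lemma \ref{end}, and it solves the first two rows. By \eqref{vortex} its third row vanishes where $Y$ is constant. Lemma \ref{green} corrects it by an infinitesimal gauge transformation to an element of $\ker D_\bp$.

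Suppose that this element is zero. Then $Y$ is affine, vanishes at the special points, and preserves the energy measure. By stability $Y=0$ at scale $1$, so the gauge correction vanishes. On the other components $du(Y)=0$, and stability again gives $Y=0$.

For (3), note that $\mf{aff}$ injects into $W$, and that the deformation space of \cite{Xu} is a complement of its image. A different choice of the diffeomorphisms $\Phi_w$ composes the operator with an automorphism of its domain. The Coulomb condition in \cite{Xu} uses a fixed structure $J_V$, which equals $J$ near infinity. This change is compact, so it preserves the index. It preserves the dimension of the kernel by Lemma \ref{green} and \eqref{nogauge}. Also \eqref{firstrow} remains true.

It remains to compare the function spaces. Those of \cite{Xu} are obtained from ours by replacing $L^{2,1}$ with its dense subspace $L^p((1+|z|)^{2p-4})$, where $2<p<4$. For the disk component this is \cite[Lemma 4.4]{Xu}. The weight is of class $A_p$, so the singular integrals in Lemma \ref{model} are also bounded on the weighted space \cite[Chapter 7]{Gr}. When $J$ is constant and compatible near infinity, an affine vortex satisfies $\mf e=O(|z|^{-4+\tau})$ for every $\tau>0$, by \cite[Theorem 1.3]{Z1} and \cite[Proposition A.4]{VX}. So $m$ lies in the weighted space, and the Neumann series on a small patch at infinity converges in both norms.

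Together with local regularity, this shows that $\bxi\in\mc B$ lies in the weighted space whenever $D\bxi$ does. Hence the kernels agree, and our surjectivity implies that of \cite{Xu}. The converse follows from \eqref{firstrow}. \qed

\subsection{The thickened equation}

For each vertex $\alpha$ of scale $1$ choose a non-special interior point $b_\alpha\in\Sigma_\alpha$ with $u(b_\alpha)\in U$, and a slice $S_\alpha$ to the action through $u(b_\alpha)$. We make these choices invariant under $\Aut(\bp)$.

Consider a configuration on $\mc C_\lambda$ for which $Ku$ meets $S_\alpha$ at $\sz_\alpha=b_\alpha$. The component containing this point has a unique trivialization which is parallel along the rays from $b_\alpha$ and in which $u(b_\alpha)\in S_\alpha$. We call it the {\it $\alpha$-framing}. Let $\hat u_\alpha$ be $u$ written in this framing, on the component and on the trees of scale $0$ attached to it. For a vertex of scale $0$, define $\hat u_\alpha$ using the framing of its ancestor of scale $1$. For a vertex of scale $\infty$, put $\hat u_\alpha=\pi\circ u$ wherever this is defined, with $\pi={\rm Id}$ on $X$. All the maps $\hat u_\alpha$ are gauge invariant.

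A {\it perturbation} and an {\it observable} are expressions of the form
\[
\nu(\bv)=\sum_\alpha\sz_\alpha^*\nu_\alpha(\hat u_\alpha),\qquad
\ell(w,\bv)=\ell_0(w)+\sum_\alpha\int_{\Sigma_\alpha}\ell_\alpha(\sz_\alpha,\hat u_\alpha).
\]
Here $\nu_\alpha$ is a smooth one-form on $\Sigma_\alpha$ with values in vector fields on $V$ or $X$, the function $\ell_\alpha$ is smooth, and $\ell_0$ is affine. Both $\nu_\alpha$ and $\ell_\alpha$ are supported over a compact subset of the interior of $\Sigma_\alpha$ without nodes. When a vertex of scale $\infty$ belongs to a component of scale $1$, we lift its vector fields by a fixed linear rule to invariant vector fields on $V$ tangent to $Z$.

\begin{lemma}\label{choice}
Put $\mc N=\ker D_\bp$. There are
\begin{enumerate}
\item an equivariant linear family of perturbations $\nu_o$, $o\in H^1_\bp$, such that $\nu_o(\bp)^{0,1}$ represents $o$;
\item an equivariant observable $\ell$ with values in $\mc N$, such that $\ell(\bp)=0$ and $d\ell|_{\mc N}={\rm Id}$.
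\end{enumerate}
\end{lemma}

\begin{proof}
Equivariance is obtained by averaging. Part (1) follows from \eqref{firstrow}. For (2), suppose that the differentials of all observables annihilate $(\dot w,\bxi)\in\mc N$. Then $\dot w=0$ and the variations of all $\hat u_\alpha$ vanish. In particular $\xi=0$ at scale $\infty$.

At scale $1$ let $\gamma$ be the variation of the framing. Then $\bxi+(\mc X_\gamma,-\nabla^A\gamma)=(0,\beta')$, and $\beta'$ has no radial component. The second row gives $d_A\beta'=0$, so $\beta'=0$. By \eqref{nogauge} we get $\gamma=0$. Hence $\bxi=0$ at scale $1$, and then also at scale $0$. So the differentials of observables span $\mc N^*$.
\end{proof}

A {\it thickened solution} is a triple $\bq=(\lambda,e,\bv)$ with $e=(w,o)\in W\oplus H^1_\bp$. Here $\bv$ is a smooth configuration on $\mc C_\lambda$, taken up to gauge, of finite energy and with relatively compact image. Its framings and $\ell(w,\bv)$ must be defined, and it must solve
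\begin{equation}\label{thick}
\big(d_Au-\nu_o(\bv)\big)^{0,1}=0,\qquad *F_A+\sigma_w\mu(u)=0.
\end{equation}
We regard $\bp$ as a thickened solution with $\lambda=0$ and $e=0$.

We say that $\bq_k\to\bq$ {\it uniformly} if $(\lambda_k,e_k)\to(\lambda,e)$ and, whenever $c_k\in\mc C_{\lambda_k}$ converges to $c\in\mc C_\lambda$,
\[
Ku_k(c_k)\to Ku(c),\qquad \hat u_{k,\alpha}(c_k)\to\hat u_\alpha(c)\ \text{ if $\alpha$ has scale $1$ and }\sz_\alpha(c)\ne\infty.
\]
Embed $V$ in a Euclidean space, and extend $(1+|\sz_\alpha|)^{-1}\hat u_\alpha$ by zero to the whole curve. The condition on the maps then says that the graphs of the continuous maps $\big(Ku,((1+|\sz_\alpha|)^{-1}\hat u_\alpha)_\alpha\big)$ converge in the Hausdorff metric. Let ${\sf d}(\bq)$ be the sum of $|\lambda|$, $|e|$ and the distance between the graphs of $\bq$ and $\bp$. Then $\sf d$ is continuous under uniform convergence, and ${\sf d}(\bq_k)\to0$ exactly when $\bq_k\to\bp$. We may take $\sf d$ invariant under $\Aut(\bp)$. Put
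\[
\mc T^r=\{\bq\mid{\sf d}(\bq)<r\}.
\]

Fix a large $R$. For each $\alpha$ of scale $1$, the disk $|\sz_\alpha|<R$ should contain $b_\alpha$, the special points and the supports of $\nu_\alpha$ and $\ell_\alpha$, and the vortex of $\bp$ should map its complement into $U$. For small $r$, every $\bq\in\mc T^r$ then has $u\in U$ outside these disks.

\section{Construction of Glued Solutions}\label{gluing}

In this section we fix $\bq=(\lambda,e,\bv)\in\mc T^r$, with $r$ small, and a sequence $\lambda_k\to\lambda$. We allow $\bq\ne\bp$ because this will give the continuity of the chart. After splitting the sequence into finitely many subsequences, we may assume that the set of vanishing coordinates of $\lambda_k$ does not depend on $k$. Write $\mc C=\mc C_\lambda$ and $\mc C_k=\mc C_{\lambda_k}$.

\subsection{Approximate solutions}

Let $\Sigma_i$ be a component of $\mc C$. The formula defining its coordinate, with $\lambda_k$ in place of $\lambda$, gives a coordinate on the component of $\mc C_k$ which contains the vertices of $\Sigma_i$. Let $\varphi_{k,i}$ be the inverse of this coordinate. Suppose that this component of $\mc C_k$ has scale $1$, and write $\varphi_{k,i}(z)=\rho_{k,i}z+{\rm const}$. If $\Sigma_i$ has scale $1$, then $\rho_{k,i}=1$. Otherwise $|\rho_{k,i}|$ tends to the scale of $\Sigma_i$, and we say that $\Sigma_i$ is {\it absorbed}. A {\it core} is a compact subset of some $\Sigma_i$ without nodes. On each core the data $J$, $j_w$, $\sigma_w$ and $\sz_\alpha^*\nu_\alpha$, pulled back by $\varphi_{k,i}$, converge smoothly.

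On a component of scale $\infty$ we lift the map to $X$ to a gauged map with values in $Z$. We use the pullback of the bundle $Z\to X$, its tautological section, and the connection determined by $d_Au-\nu_o\in H$. The lift is smooth on $\ov\Sigma_i$ and solves the first equation in \eqref{thick}. It has $\mu(u)=0$.

At each node $c$ we choose gauges on the branches in which $u$ tends to a common point $x_c\in V$. At near nodes we use a fixed trivialization over the relevant component of scale $1$. At far nodes we use a smooth gauge on branches of scale $\infty$, and the gauge of Lemma \ref{end} on a branch of scale $1$.

Let $\chi^\tau$ be a standard cut-off function which vanishes within distance $\tau$ of $c$ and equals $1$ beyond distance $2\tau$. Distances are measured in the coordinate $z-c$ or $1/z$. Near $c$ write $u=\exp_{x_c}\vartheta$, and replace $u$ by $\exp_{x_c}(\chi^\tau\vartheta)$. If $c$ is far, also replace $a$ by $\chi^\tau a$. We have $\|d\chi^\tau\|\le C$ and $\vartheta(c)=0$. Hence the changes in $du$, $a$ and $\mu(u)$ tend to zero in $L^{2,1}$ as $\tau\to0$.

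For large $k$ we transfer the result to $\mc C_k$ by the maps $\varphi_{k,i}$. Over the necks we glue the bundles by the chosen gauges and extend $u$ by $x_c$. On absorbed components of scale $0$ we use the connection of the ancestor of scale $1$. On components of $\mc C_k$ of scale $\infty$ we project to $X$. Finally we take $\tau=\tau_k\to0$ so slowly that the errors considered below, which tend to zero for fixed $\tau$, still tend to zero. This gives smooth configurations $\bv_k^0$, the {\it approximate solutions}.

We call $(e_k,\bv_k)$ an {\it approximating sequence} in two cases. Either it equals $(e,\bv^0_k)$, or it consists of thickened solutions with $e_k\to e$ and $\bv_k=\exp_{\bv^0_k}\bxi_k$, where $\|\bxi_k\|_{\mc B}\to0$. The construction, \eqref{lorentz}, Lemma \ref{exp} and \eqref{dexp} give the following properties.
\begin{enumerate}
\item[(P1)] On each core $u_k\circ\varphi_{k,i}\to u$ uniformly, and $\varphi_{k,i}^*(du_k,a_k)\to(du,a)$ in $L^{2,1}$, where $a=0$ at scale $0$. Over cores of scale $\infty$ we have $\|\mu(u_k)\|\to0$. On components of scale $1$ we have $\varphi_{k,i}^*a_k\to a$ locally uniformly, also across the nodes.
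\item[(P2)] Let $c\in\mc C$ and $\tau>0$. For every sufficiently small neighborhood $O$ of $c$ in $\prod\ov\Sigma_\alpha$, the set $O\cap\mc C_k$ is a patch of size at most $\tau$ for large $k$. It is near or far according as $c$ is.
\end{enumerate}
Choose a finite cover of $\mc C$ by such neighborhoods, and a smooth partition of unity $\chi_j$ near $\mc C$ in $\prod\ov\Sigma_\alpha$ which is locally constant near the nodes. Then Lemma \ref{parametrix} applies to $\bv_k$ with constants independent of $k$. The forms $d\chi_j$ are supported in the images of fixed cores, and $|d\chi_j|\le C\theta$.

\subsection{The gluing map}

Let $(e,\bv)$ be a thickened solution or an approximate solution. For $x=(\dot e,\bxi)\in W\oplus H^1_\bp\oplus\mc B$ put $|x|_\infty=|\dot e|+\|\bxi\|_{L^\infty}$. When $|x|_\infty$ is small we define $\mc F(x)\in\mc E\oplus\mc N$ as follows.
\begin{itemize}
\item The first two rows are the left sides of \eqref{thick} at $(e+\dot e,\exp_\bv\bxi)$. To the first we apply $E_2^{-1}$ and then the $(0,1)$-projection belonging to $(e,\bv)$. This operation is pointwise invertible.
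\item The third row is the third row of \eqref{D}.
\item The last entry is the value of $\ell$.
\end{itemize}
The derivative $\mc D=d\mc F(0)$ has the form
\begin{equation}\label{fullD}
\mc Dx=\big(D\bxi+T(\dot e,\gamma),\ d\ell(x)\big),\qquad |T(\dot e,\gamma)|\le Cm\big(|\dot e|+\sup|\gamma|\big).
\end{equation}
Here $D$ is of the form \eqref{D}, and $\gamma$ is the variation of the framings on the disks $|\sz_\alpha|\le R$. In the $\alpha$-framing, $\gamma(z)$ is the sum of $\int_{b_\alpha}^z\beta$ and a linear function of $\xi(b_\alpha)$. The term $T(0,\gamma)$ depends pointwise on $\gamma$ and is supported where the $\nu_\alpha$ are.

A thickened solution is {\it nondegenerate} if its operator $\mc D$ is invertible. By Lemma \ref{choice}, $\bp$ is nondegenerate. Let $\mc F_k$ be the map belonging to $(e,\bv_k^0)$. We need three estimates, which are proved in the following subsections.

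\begin{prop}\label{error}
$\|\mc F_k(0)-(0,\ell(\bq))\|\to0$.
\end{prop}

\begin{prop}\label{nonlinear}
There is $r_0>0$ such that each $\mc F_k$ is smooth on $\{|x|_\infty<r_0\}$. Its derivatives of every order are bounded on $\{\|x\|<r_0\}$, uniformly in $k$. Moreover
\begin{equation}\label{tame}
\|\mc F_k(x)-\mc F_k(0)-d\mc F_k(0)x\|\le C|x|_\infty\|x\|\qquad\text{whenever }|x|_\infty<r_0.
\end{equation}
\end{prop}

\begin{prop}\label{linear}
Suppose that $\bq$ is nondegenerate. Along every approximating sequence the operators $\mc D_k$ are invertible for large $k$, and their inverses are uniformly bounded.
\end{prop}

Let $\bq$ be nondegenerate. The inverse function theorem gives $r_1>0$ and a ball $B\subset\mc N$ around $\ell(\bq)$ with the following property. For large $k$ and all $n\in B$, the equation
\[
\mc F_k(x)=(0,n)
\]
has a unique solution $x_k(n)$ of norm less than $r_1$. It is smooth in $n$, with derivatives bounded uniformly in $k$. If $n_k\to\ell(\bq)$, then $x_k(n_k)\to0$.

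The solution is continuous and lies in $W^{1,2}_{\rm loc}$. It solves a Cauchy--Riemann system with totally real boundary conditions, continuous leading coefficients and bounded lower order terms. Hence it lies in $W^{1,p}_{\rm loc}$ for all $p$. The framings have the same H\"older regularity as the connection, so Schauder estimates show that it is smooth. It therefore defines a thickened solution ${\it Glue}_k(n)$, and
\begin{equation}\label{glueconv}
n_k\to\ell(\bq)\quad\Longrightarrow\quad{\it Glue}_k(n_k)\to\bq\ \text{ uniformly}.
\end{equation}

\subsection{Proof of Proposition \ref{error}}

Fix $\tau$ and let $k\to\infty$. On the cores where $\chi^\tau=1$ the data and the framings converge. So the first row tends to zero there, by the scale invariance of the norm. The second row tends to zero on cores of scale $1$ for the same reason. On an absorbed component of scale $0$ it is bounded, and the area tends to zero. On an absorbed component of scale $\infty$, including its cut-off regions, we have $\mu(u)=0$ and $\|F_A\|=O(|\rho_{k,i}|^{-1})$.

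Within distance $2\tau$ of a node, the first row is bounded by $Cm$. So is the second row if the node is near. At the end of a vortex, the curvature of $\chi^\tau a$ is
\[
\chi^\tau F_A+d\chi^\tau\wedge a+\tfrac12\big((\chi^\tau)^2-\chi^\tau\big)[a,a].
\]
This is bounded by $C(|\mu(u)|+|a|)$. The norms of all these terms tend to zero with $\tau$. The third row vanishes, and $\ell$ converges by (P1). \qed

\subsection{Proof of Proposition \ref{nonlinear}}

Put $\mc Lx=(\nabla^A\bxi,\beta,d\mu(\xi),d\mu(J\xi))$, so that $\|\mc Lx\|\le\|x\|$. By \eqref{dexp} we can write
\[
\mc F_k(x)=\mc F_k(0)+P_k(x)+P_k'(x)\,\mc Lx,\qquad P_k(0)=0,
\]
where $P_k$ and $P_k'$ involve no derivatives of $x$. The entries of $P_k'$ are smooth functions of $\dot e$ and of the value of $\bxi$. The $\mc E$-entries of $P_k$ are smooth functions of $\dot e$, of the value of $\xi$ and of the framings, multiplied by $d_Au$, $|\mu(u)|$ or $\theta$. Here we use that $\mu(\exp_u\xi)-\mu(u)-d\mu(\xi)$ vanishes when $u$ is near $Z$.

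The three multipliers are bounded in $L^{2,1}$ by (P2). Parallel transport along segments of bounded length depends smoothly on $\beta\in C^0$. So $P_k$ and $P'_k$ are smooth for the norm $|\cdot|_\infty$, with values in $\mc E\oplus\mc N$ and in $L^\infty$ respectively, and their derivatives are bounded uniformly in $k$. This gives the first assertions. The left side of \eqref{tame} is at most
\[
\|P_k(x)-dP_k(0)x\|+\|P'_k(x)-P'_k(0)\|_{L^\infty}\|\mc Lx\|\le C|x|_\infty^2+C|x|_\infty\|x\|,
\]
and $|x|_\infty\le\|x\|$. \qed

\subsection{Proof of Proposition \ref{linear}}

We argue by contradiction and pass to subsequences freely. In particular we assume that each $\rho_{k,i}/|\rho_{k,i}|$ converges. Steps 1 and 2 prove a uniform lower bound. Steps 3 and 4 prove surjectivity.

Suppose that $x_k=(\dot e_k,\bxi_k)$ has norm one and that $\mc D_kx_k\to0$. We may assume that $\dot e_k\to\dot e$. We may also assume that the functions $\psi_k\circ\varphi_{k,i}$ representing $\bxi_k$ converge on cores, weakly in $W^{1,2}$ and almost everywhere. By lower semicontinuity the limit $\psi$ has finite model norm on each component. It is therefore continuous up to the nodes. On an absorbed component of scale $\infty$ we have $\|\psi_k^G\circ\varphi_{k,i}\|\le C|\rho_{k,i}|^{-1}$, so $\psi^G=0$ there.

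\medskip\noindent{\bf Step 1.} {\it If $c_k\in\mc C_k$ converges to $c\in\mc C$, then $\psi_k^H(c_k)\to\psi^H(c)$. At a node the values on the two branches agree.}

Choose $O$ as in (P2). By \eqref{compare}, the remark following it, and \eqref{fullD}, we have $\|\ov\partial\psi_k^H\|\le C\tau$ on $O\cap\mc C_k$ for large $k$. By Lemma \ref{model}, $\psi^H_k$ is uniformly within $C\tau$ of a bounded holomorphic function $h_k$. After shrinking $O$ and reflecting across the boundary, the domain of $h_k$ is a disk, an annulus, or two disks joined at a node.

The boundary circles of this domain lie in cores. On them $h_k$ subconverges uniformly, to a function within $C\tau$ of $\psi^H$. So on each circle $h_k$ is eventually within $\tau'$ of the value of $\psi^H$ at $c$ on the corresponding branch, where $\tau'\to0$ as $\tau\to0$ and $O$ shrinks.

For an annulus, $h_k$ has the same mean on both circles, so the two values differ by at most $2\tau'$. The maximum principle then gives $|h_k-\psi^H(c)|\le3\tau'$ throughout. For one or two disks we apply the maximum principle on each, and use the matching condition of $\bxi_k$. Letting $\tau'\to0$ proves the claim.

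\medskip\noindent{\bf Step 2.} {\it The lower bound.}

By Step 1 the limit defines an element $x=(\dot e,\bxi)$ of the domain of the operator $\mc D$ of $\bq$. Step 1 also shows that $\beta_k$ converges locally uniformly on components of scale $1$. So the variations $\gamma_k$ of the framings converge uniformly.

By (P1) we can pass to the limit in $d\ell$, and in the equations on cores of scale $0$ and $1$. On an absorbed core of scale $\infty$, take the $H$-component of the first row. It does not contain $\beta_k$, and the other entries of $\psi_k^G$ tend to zero. For gauged maps with values in $Z$, the $H$-component of $(d_Au-\nu_o)^{0,1}$ is the lift of the corresponding expression in $X$. So the limiting equation is the linearized equation in $X$. Thus $\mc Dx=0$, and $x=0$.

We now apply Lemma \ref{parametrix}(1). Since $\dot e_k\to0$ and $\gamma_k\to0$, we have $D\bxi_k\to0$. By Step 1, $\psi^H_k\to0$ uniformly on the support of $d\chi_j$. At scale $0$ this includes $\beta_k$, which tends to zero locally uniformly on the ancestor of scale $1$. The part $\psi_k^G$ needs to be considered only on cores of scale $\infty$, where $|d\chi_j|\le C|\rho_{k,i}|^{-1}$. Hence $\||d\chi_j|\,\bxi_k\|\to0$, and so $x_k\to0$. This is a contradiction.

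\medskip\noindent{\bf Step 3.} {\it Limits of elements of the range are dense.}

Given $y_k\in\mc E_k$, pull back its first row by $\varphi_{k,i}$ as a one-form, and its other rows as $|\rho_{k,i}|\,y_k\circ\varphi_{k,i}$. This preserves norms. Say that $y_k$ {\it converges} if these pullbacks converge in $L^{2,1}$ on all cores, and if $\limsup_k\|y_k\|_{L^{2,1}(O\cap\mc C_k)}\to0$ as $O$ shrinks to any node. If $y_k$ and $y_k'$ converge to $y$ and $y'$, then
\begin{equation}\label{close}
\limsup_k\|y_k-y_k'\|\le C\|y-y'\|.
\end{equation}
The limits that we meet lie in $\mc E\oplus\mc E'$, where $\mc E$ belongs to $\bq$. The space $\mc E'$ consists of
\begin{itemize}
\item first rows with values in $\mc X_{\mf k}\oplus J\mc X_{\mf k}$ on absorbed components of scale $\infty$, and
\item second and third rows on absorbed components of scale $0$.
\end{itemize}
Let $\mc R\subset\mc E\oplus\mc E'\oplus\mc N$ be the linear subspace of those elements which are limits of sequences $\mc D_kx_k$. We claim that $\mc R$ is dense.

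Let $\beta$ be a smooth compactly supported one-form on an absorbed component $\Sigma_i$. If the scale is $\infty$, take its support away from the nodes and the boundary, and put $\beta_k=(\varphi_{k,i})_*\beta$. The last two rows of $\mc D_k(0,0,\beta_k)$ are $O(|\rho_{k,i}|^{-1})$, and the limit is $\mc X_\beta^{0,1}$.

If the scale is $0$, take $\beta$ with zero normal component on the boundary, and put $\beta_k=|\rho_{k,i}|(\varphi_{k,i})_*\beta$. This form is bounded, and the diameter of its support tends to zero. So the terms of order zero and the variation of the framings disappear in the limit, which is $(0,*d\beta,{\rm div}\beta)$. By Lemma \ref{model}(1), these two constructions give a dense subspace of $\mc E'$.

Next take $x=(\dot e,\xi,\beta)$ in the domain of $\mc D$, such that $\psi^G$ vanishes near far nodes and the entries of $\psi^H$ coming from $\xi$ are constant near all nodes. Such $x$ are dense. Transfer $\beta$ to $\mc C_k$ by translation. Transfer each $\chi_j\xi$ by keeping its frame components, extended as constants over the necks, and add the results. This gives a sequence $x_k$.

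On the necks, $\mc D_kx_k$ is bounded by a multiple of $m+|\nabla\beta|$. On cores it converges by (P1). On absorbed cores of scale $\infty$ we have $\xi_k\in H$ exactly, so the last two rows reduce to the term $\mu(u_k)\,\partial_w\sigma_w(\dot w)$, which tends to zero. Hence $\mc D_kx_k$ converges to $\mc Dx$ modulo $\mc E'$. Since $\mc D$ is onto, the claim follows.

\medskip\noindent{\bf Step 4.} {\it Surjectivity.}

The range of $\mc D_k$ is closed by Step 2. If it is proper for infinitely many $k$, there are unit vectors $(y_k,n_k)$ at distance at least $1/2$ from it. Let $\bxi_k=\sum\chi_j\psi_{k,j}$ be the bounded sequence given by Lemma \ref{parametrix}(2). Then
\begin{equation}\label{remainder}
\mc D_k(0,\bxi_k)-(y_k,n_k)=\Big(\sum_j[D,\chi_j]\psi_{k,j}+T(0,\gamma_k),\ \ d\ell(0,\bxi_k)-n_k\Big).
\end{equation}
The first entry is supported in the images of fixed cores. The commutator terms subconverge by Rellich's theorem. At scale $\infty$ the contribution of $\psi^G_{k,j}$ tends to zero.

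The functions $\gamma_k$ also subconverge uniformly. The framings converge uniformly to smooth ones by (P1), so it suffices to consider $\int_b^z\beta_k$, with $\beta_k$ bounded in $L^\infty\cap W^{1,2}$ on a fixed disk. Stokes' theorem on the triangle with vertices $b,z,z'$ gives
\[
\Big|\int_b^z\beta_k-\int_b^{z'}\beta_k\Big|\le\|\beta_k\|_{L^\infty}|z-z'|+C\|d\beta_k\|_{L^2}|z-z'|^{1/2},
\]
and the Arzel\`a--Ascoli theorem applies.

So \eqref{remainder} converges to an element of $\mc E\oplus\mc E'\oplus\mc N$. By Step 3 and \eqref{close}, its distance from the range of $\mc D_k$ tends to zero. The same is then true of $(y_k,n_k)$, a contradiction. \qed

\section{Surjectivity and the Kuranishi Chart}

We now show that gluing produces every nearby solution. The main step is the following statement.

\begin{prop}\label{gauge}
Let $\bq_k=(\lambda_k,e_k,\bv_k)$ converge uniformly to $\bq$. For large $k$, after a gauge transformation, $\bv_k=\exp_{\bv_k^0}\bxi_k$, where $\bxi_k\in\mc B_k$ satisfies the Coulomb condition and $\|\bxi_k\|_{L^\infty}\to0$.
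\end{prop}

No bound on $\|\bxi_k\|_{\mc B}$ is asserted here. Such a bound follows from the equation, as the next proof shows.

\begin{thm}\label{chart}
For small $r$, the map $\Pi=(\lambda,\ell):\mc T^r\to\mc G_\Gamma\times\mc N$ is injective and has open image. Its inverse takes convergent sequences to uniformly convergent sequences. The parameter $e$ of $\Pi^{-1}(\lambda,n)$ is smooth in $n$, with all derivatives continuous in $(\lambda,n)$. Every uniformly convergent sequence with limit in $\mc T^r$ is approximating.
\end{thm}

\begin{proof}
Let $\bq_k\to\bq$ uniformly, with $\bq$ nondegenerate. With $\bxi_k$ as in Proposition \ref{gauge}, put $x_k=(e_k-e,\bxi_k)$. Then $\mc F_k(x_k)=(0,\ell(\bq_k))$, and $\ell(\bq_k)\to\ell(\bq)$. Propositions \ref{error}--\ref{linear} give
\[
\|x_k\|\le C\|\mc D_kx_k\|\le C\|\mc F_k(x_k)-\mc F_k(0)\|+C|x_k|_\infty\|x_k\|=o(1)+o(1)\|x_k\|.
\]
Since $\|x_k\|$ is finite, $x_k\to0$. So the sequence is approximating, and $\bq_k={\it Glue}_k(\ell(\bq_k))$ for large $k$. By Proposition \ref{linear}, $\bq_k$ is nondegenerate for large $k$.

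Apply this with $\bq=\bp$. Arguing by contradiction as $r\to0$, we find that for small $r$ the map $\Pi$ is injective on $\mc T^r$ and every point of $\mc T^r$ is nondegenerate.

Now let $\bq\in\mc T^r$ and $(\lambda_k,n_k)\to\Pi(\bq)$. By \eqref{glueconv}, ${\it Glue}_k(n_k)$ converges to $\bq$, and so it eventually lies in $\mc T^r$. Hence the image is open and the inverse is continuous. It also follows that $\Pi^{-1}(\lambda_k,n)={\it Glue}_k(n)$ for large $k$ and for $n$ in a fixed ball around $\ell(\bq)$. A constant sequence $\lambda_k$ gives smoothness in $n$. The uniform bounds on all derivatives and the Arzel\`a--Ascoli theorem give their continuity.
\end{proof}

\subsection{Proof of Proposition \ref{gauge}}

On components of $\mc C_k$ of scale $\infty$ the assertion is immediate. Components of scale $0$ take their gauge from the vortex to which they are attached. So we work on a component of scale $1$. Below, $A$, $J$ and $M$ belong to $(e,\bv_k^0)$.

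\medskip\noindent{\bf Step 1.} {\it The region outside the disks $|\sz_\alpha|<R+1$.}

Here $u_k$ and $u^0_k$ lie in $U$, and their orbits are uniformly close. Since $M$ is invertible, there is a unique gauge in which $\bv_k=\exp_{\bv_k^0}(\xi_k,\beta_k)$ with $\xi_k$ small and
\begin{equation}\label{unitary}
d\mu(J\xi_k)=0.
\end{equation}
In this gauge $\sup|\xi_k|\to0$. We claim that $\sup|\beta_k|\to0$.

Let $c_k$ be points of the region which converge to $c\in\mc C$. On the unit disks around $c_k$ the data in \eqref{thick} are $K$-invariant and subconverge smoothly. In suitable gauges, $(u_k^0,a_k^0)$ converges there in $C^1\times C^0$ to a solution of the limiting equation. The limit is a piece of $\bv$ if $c$ is near, and a constant with trivial connection if $c$ is far.

By Lemma \ref{local}(1), $\bv_k$ subconverges smoothly modulo gauge to a solution of the same equation, with the same map to $V/K$. On $U$ the first equation determines the connection from the map, by \eqref{split}. So the two limits are gauge equivalent, and we may assume that they are equal. The gauge transformations which achieve \eqref{unitary} then tend to the identity in $C^1$. Hence $\beta_k(c_k)\to0$, which proves the claim.

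Differentiating \eqref{unitary} bounds $d\mu(J\nabla^A\xi_k)$ by $C(|d_Au_k^0|+\theta)$. Applying $d\mu\circ J\circ E_2^{-1}$ to \eqref{dexp} then gives
\begin{equation}\label{betadecay}
|\beta_k|\le C\big(|d_{A_k}u_k|+|d_Au_k^0|+\theta\big).
\end{equation}

\medskip\noindent{\bf Step 2.} {\it The disks $|\sz_\alpha|\le R+2$.}

Here we identify the two bundles by their $\alpha$-framings. Then $\sup|\xi_k|\to0$ by uniform convergence, also on attached components of scale $0$. In the framing, the connection form is given by
\[
a_z=\int_0^1t\,F_{b_\alpha+t(z-b_\alpha)}(z-b_\alpha,\cdot)\,dt.
\]
The curvatures $-\sigma_{w_k}\mu(\hat u_{k,\alpha})$ are bounded, and they converge locally uniformly away from the nodes. So the connection forms converge uniformly, and $\sup|\beta_k|\to0$.

On the annulus $R+1\le|\sz_\alpha|\le R+2$, the gauges of Steps 1 and 2 differ by some $e^{\gamma_k}$. Here $\gamma_k\to0$ uniformly because the action is free. Also $\nabla^A\gamma_k\to0$ uniformly, because $\beta_k\to0$ in both gauges. Cutting off $\gamma_k$ gives a global gauge with $\|\bxi_k\|_{L^\infty}\to0$, in which \eqref{unitary} and \eqref{betadecay} hold near infinity.

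\medskip\noindent{\bf Step 3.} {\it The Coulomb condition.}

Let $\kappa$ be as in Lemma \ref{end}, and put
\[
\|f\|_k=\|f^\#\|_{L^\infty}+t_k\big\|(1+|z|)^\kappa f^\#\big\|_{L^2}.
\]
For $f=|\beta_k|+|d\mu(J\xi_k)|$, the second term is finite by \eqref{unitary}, \eqref{betadecay} and Lemma \ref{end}. Choose $t_k>0$ so small that $\|f\|_k\to0$.

The gauge transformation $e^\gamma$ replaces $\beta_k$ and $d\mu(J\xi_k)$ by
\[
\beta_k-\nabla^A\gamma+N_1(\gamma),\qquad d\mu(J\xi_k)+M\gamma+N_0(\gamma).
\]
The remainders vanish at $\gamma=0$, and their derivatives satisfy the pointwise bounds
\[
|dN_1(\gamma)\gamma'|\le C\big(|\beta_k|+|\nabla^A\gamma|\big)|\gamma'|+C|\gamma||\nabla^A\gamma'|,\qquad
|dN_0(\gamma)\gamma'|\le C\big(|\xi_k|+|\gamma|\big)|\gamma'|.
\]
The norm $\||\gamma|+|\nabla^A\gamma|\|_k$ controls $\sup|\gamma|$. So the remainders have small Lipschitz constants on a small ball for this norm.

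The weak form of the Coulomb condition, including the boundary condition $\zeta=0$, is the equation of Lemma \ref{green} with
\[
f_1=\beta_k+N_1(\gamma),\qquad f_0=-d\mu(J\xi_k)-N_0(\gamma).
\]
Convolution with $e^{-c|z|}$ is bounded for each term of $\|\cdot\|_k$. So the solution operator of Lemma \ref{green} is bounded independently of $k$ and $t_k$. The contraction principle gives a solution whose norm tends to zero. In the new gauge the Coulomb condition holds weakly, $\sup|\xi_k|\to0$, and $\||\beta_k|+|d\mu(J\xi_k)|\|_k\to0$.

\medskip\noindent{\bf Step 4.} {\it Conclusion.}

We now have, in the weak sense,
\[
{\rm div}_A\beta_k=-d\mu(J\xi_k),\qquad d_A\beta_k=F_{A_k}-F_A-\tfrac12[\beta_k,\beta_k],
\]
with zero normal component on the boundary. Since $\beta_k^\#$ is bounded, the local elliptic estimate gives
\[
\|\beta_k\|_{W^{1,4}(B_{1/2}(z))}\le C\big(|\beta_k|+|d\mu(J\xi_k)|+|F_{A_k}|+|F_A|\big)^\#(z).
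\]
The right side is bounded, and $\beta_k^\#\to0$ uniformly. Interpolation gives $\sup|\beta_k|\to0$.

For each fixed $k$, the right side multiplied by $(1+|z|)^\kappa$ is square integrable. By \eqref{decay}, $\beta_k$, $\nabla^A\beta_k$ and $d\mu(J\xi_k)$ lie in $L^{2,1}$. So does $\nabla^A\xi_k$, by \eqref{dexp}. So does $d\mu(\xi_k)$, which equals $\mu(u_k)-\mu(u_k^0)$ near infinity. The matching conditions hold by Lemma \ref{exp}. Thus $\bxi_k\in\mc B_k$. \qed

\subsection{Changing the presentation}

Let $\mc T^r_0\subset\mc T^r$ be the subset where $o=0$. By means of $\Phi_w$, an element $\bq\in\mc T^r_0$ is a solution of the unperturbed equations on $\mc C_{\lambda,w}$.

\begin{lemma}\label{same}
Let $r$ be small and $\bq\in\mc T^r_0$. Then $\bq$ is stable, and so defines a point $[\bq]\in\ov{\mc M}$. If $\bq_k\to\bq$ uniformly in $\mc T_0^r$, then the energy measures converge weakly and $[\bq_k]\to[\bq]$. Conversely, if $\bp_k\to[\bq]$, then for large $k$ we have $\bp_k=[\bq_k]$ with $\bq_k\to\bq$ uniformly.
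\end{lemma}

\begin{proof}
A uniformly convergent sequence is approximating, by Theorem \ref{chart}. Properties (P1) and (P2) and the inclusion $L^{2,1}\subset L^2$ give the convergence of the energy measures, and hence the conditions of Definition \ref{gromov}. Apply this at $\bp$. For small $r$, a component of $\bq$ of zero energy contains only vertices at which $\bp$ has zero energy. These have enough special points, so the component does too.

For the converse, Definition \ref{gromov} provides one coordinate on $\bp_k$ for each component of $\bq$. On $\bq$, each $\sz_\alpha$ is an affine function of the coordinate of its component. The same affine functions define presentations of $\bp_k$ with $(\lambda_k,w_k)\to(\lambda,w)$. The maps converge along all convergent sequences of points, by Lemma \ref{noneck}. The framings converge because the connections converge locally uniformly.
\end{proof}

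Choose an invariant splitting $\mc N=\mf{aff}\oplus H^0_\bp$, and let $\Theta$ be the $\mf{aff}$-component of $\ell$. For $g\in\Aff$ near the identity, write $g\bq$ for the result of changing the presentation of $\bq\in\mc T^r_0$. If $g_k\to1$ and $\bq_k\to\bq$ uniformly, then $g_k\bq_k\to\bq$ uniformly.

\begin{lemma}\label{slice}
There is a ball $\Aff_0$ around the identity, in exponential coordinates, with the following property. For small $r$ and all $\bq\in\mc T^r_0$, the map $g\mapsto\Theta(g\bq)$ is of class $C^1$ on $\Aff_0$, and its derivative is within $1/2$ of the identity.
\end{lemma}

\begin{proof}
For $\bq=\bp$ the derivative at $g=1$ is the identity, by Lemma \ref{choice} and gauge invariance. So it suffices to prove convergence in $C^1$ when $\bq_k\to\bp$.

Write the integrals in $\Theta(g\bq_k)$ in the original presentation and the original framings. Then $g$ enters in two ways. It enters through smooth kernels, which converge with all derivatives. It also enters through the gauge transformations to the new framings. Each of these is determined by the value of $u_k$ at the displaced base point and by parallel transport along a path from that point to a fixed point.

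Near $b_\alpha$ the maps converge smoothly, by Lemma \ref{local}(1). The velocities of the paths and their derivatives in $g$ are bounded, and they converge away from the nodes. The derivative of parallel transport in $g$ consists of an endpoint term involving $a_k$ and an integral of the curvature along the path. The forms $a_k$ converge uniformly. The curvatures $-\mu(u_k)$ are bounded and converge away from the nodes. Dominated convergence finishes the proof.
\end{proof}

The next lemma is the analogue of the uniqueness of Gromov limits \cite[Section 5.4]{MS}.

\begin{lemma}\label{unique}
Let $\bq_k,\bq_k'\in\mc T^r_0$ converge uniformly to $\bp$, with $[\bq_k]=[\bq_k']$. Then along a subsequence $\bq_k'=\iota g_k\bq_k$, where $\iota\in\Aut(\bp)$ and $g_k\to1$.
\end{lemma}

\begin{proof}
Identify the two curves, and write $\sz_\alpha$ and $\sz'_\alpha$ for the two systems of coordinates. Give each curve the sum of the energy measure and unit masses at the marked points. If there is a boundary, pass to the doubles. By Lemma \ref{same} the measures converge in both presentations.

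By stability, every vertex together with its descendants carries positive mass in the limit. Hence the push-forward of the limit measure by $\sz_\alpha$ has at least one finite point in its support. It has at least two if the scale of $\alpha$ is not $1$. Take small disjoint disks around such points, and consider their preimages under $\sz'_\alpha$. Their masses are bounded below. So, along a subsequence, each preimage either contains a fixed marked point, or has a Hausdorff limit in the first presentation which carries positive energy and is therefore infinite.

Suppose that the scale of $\alpha$ is not $1$. We can choose points $c_k$ and $c'_k$ in the two preimages which converge, in the first presentation, to distinct points $c$ and $c'$ that are not nodes. There is a vertex $\tilde\alpha$ for which $\sz_{\tilde\alpha}(c)$ and $\sz_{\tilde\alpha}(c')$ are finite and distinct. Both $\sz_{\tilde\alpha}$ and $\sz'_\alpha$ are affine coordinates on the unique component which separates $c_k$, $c_k'$ and the point $\infty$ of the root. Evaluating at $c_k$ and $c'_k$ shows that the affine map relating them subconverges to an invertible one.

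Suppose that $\alpha$ has scale $1$. The preimage is a bounded subset of a component of scale $1$, with the trees attached to it. If its limit contained a far point, it would consist of that point alone, which we have excluded. So it contains a near point. Let $\tilde\alpha$ be the vertex of scale $1$ whose coordinate is finite at this point. Then $\sz'_\alpha-\sz_{\tilde\alpha}$ is a bounded sequence of constants, and it subconverges.

Within one presentation, the coordinates of distinct vertices are never related in this way. So $\alpha\mapsto\tilde\alpha$ is a bijection, and the limiting affine maps form an automorphism $\iota$ of the marked scaled curve. It preserves the maps to $X$. On a component of scale $1$, the gauge transformations between the two framings have locally bounded derivatives. They subconverge to a gauge equivalence of the limits, which also identifies the attached trees. Thus $\iota\in\Aut(\bp)$, and the remaining change of coordinates $g_k$ tends to the identity.
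\end{proof}

\subsection{Proof of Theorem \ref{main}}

Fix a small $r$. Let $\mc O$ be the set of $(\lambda,x)\in\mc G_\Gamma\times H^0_\bp$ such that $(\lambda,(0,x))$ lies in the image of $\Pi$. Let $\bq(\lambda,x)$ be the corresponding thickened solution, and let $s(\lambda,x)$ be its parameter $o$. On $s^{-1}(0)$ put $\Psi(\lambda,x)=[\bq(\lambda,x)]$.

All choices were equivariant and $\Pi$ is injective. Hence $s$ is equivariant and $\Psi$ descends to the quotient. Property (3) is clear. The regularity in (1) is part of Theorem \ref{chart}. For $x\in H^0_\bp$, the operator $\mc D$ of $\bp$ maps $x$, regarded as a variation with $\dot o=0$, to $(0,x)$. So $\partial_xs(0,0)=0$.

The map $\Psi$ is continuous by Theorem \ref{chart} and Lemma \ref{same}. Suppose that it fails to be injective on the quotient for arbitrarily small $r$. We then get sequences $\bq_k$ and $\bq'_k$ as in Lemma \ref{unique}, with $\Theta=0$, which lie in different orbits of $\Aut(\bp)$. That lemma gives $\Theta(g_k\bq_k)=0=\Theta(\bq_k)$. Lemma \ref{slice} forces $g_k=1$, a contradiction.

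Finally, let $\bp_k\to\Psi(\lambda,x)$. By Lemma \ref{same}, $\bp_k=[\bq_k]$ with $\bq_k\to\bq(\lambda,x)$ uniformly. In particular $\Theta(\bq_k)\to0$. By Lemma \ref{slice} there are $g_k\to1$ with $\Theta(g_k\bq_k)=0$. For large $k$ we therefore have $g_k\bq_k=\bq(\lambda_k,x_k)$, where $(\lambda_k,x_k)\in s^{-1}(0)$ converges to $(\lambda,x)$. So $\Psi$ maps open sets to open sets. This proves (2). \qed

\appendix

\section{Estimates for Small Energy}

For a fixed compatible $J$, sharper forms of the results below are in \cite{GS,Z1,Z2,WaX}. We give proofs that cover tame domain-dependent structures.

\subsection{Annuli}

\begin{lemma}\label{annulus}
Let $\Omega$ be a closed two-form on a Riemannian manifold $Y$, vanishing on a properly embedded submanifold $Y'$. Fix a compact set $Y_0\subset Y$ and $c>0$. There are $\hbar,C>0$ and $\kappa\in(0,\frac12)$ with the following property.

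Let $N=\{r_0<|z|<r_1\}\subset\mb A$, where $0\le r_0<r_1\le\infty$. Let $f:N\to Y_0$ be smooth, and let it map $N\cap\partial\mb A$ to $Y'$. Let $\mf e$ be a function and $b$ a one-form vanishing on $\partial\mb A$, with
\[
|df|^2\le c\,\mf e,\qquad \mf e\,ds\,dt=f^*\Omega+db,\qquad E=\int_N\mf e\le\hbar.
\]
Assume either that $b=0$, or that $r_0\ge1$, $|b|\le c\,\mf e$ and $\mf e(z)\le c\int_{B_1(z)}\mf e$ whenever $B_1(z)\subset N$. Then for $t\ge1$
\[
\int_{tr_0<|z|<r_1/t}\mf e\le t^{-4\kappa}E,\qquad {\rm diam}\,f\big(\{16r_0<|z|<r_1/16\}\big)\le C\sqrt E.
\]
\end{lemma}

\begin{proof}
Choose a compact domain $Y_1$ containing $Y_0$ in its interior, with boundary transverse to $Y'$. The space $H^2(Y_1,Y'\cap Y_1;\mb R)$ is spanned by finitely many closed forms which vanish on $Y'$ and have integral periods. These periods vanish on relative cycles of small area. Hence so does the integral of $\Omega$.

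Let $S\Subset N$ be a disk or an annulus, bounded in $\mb A$ by circles or arcs $S_j$ of radii $t_j$. If $b\ne0$, assume $t_j\ge1$. We claim that
\begin{equation}\label{iso}
\int_S\mf e\le C\sum_jt_j\int_{S_j}\mf e.
\end{equation}
The right side bounds the squared lengths of the curves $f(S_j)$, and also the integral of $b$ over them. If one of these lengths exceeds a small fixed number, \eqref{iso} follows from $E\le\hbar$. Otherwise cap off the curves by disks or half disks, with areas bounded by a multiple of the squared lengths. The resulting relative cycle has small area, so $\Omega$ integrates to zero over it. Stokes' theorem gives \eqref{iso}.

For annuli, \eqref{iso} is a differential inequality which integrates to the first assertion. The cases $r_0=0$ and $r_1=\infty$ follow by taking limits. For disks it gives
\[
\int_{B_t(z)}\mf e\le C\big(t/|z|\big)^{4\kappa}\int_{B_{|z|/2}(z)}\mf e\qquad(t\le|z|/2,\ \ 4r_0<|z|<r_1/4).
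\]
If $b\neq0$ and $t<1$, we use the pointwise bound on $\mf e$ here. By Morrey's lemma, the oscillation of $f$ on a dyadic annulus is bounded by a multiple of the square root of the energy of a comparable annulus. By the first assertion these bounds decay geometrically away from both ends. Summing them proves the second assertion.
\end{proof}

Taking $r_0=0$ and $r_1=\infty$, we see that holomorphic planes and half planes of energy at most $\hbar$ are constant.

\subsection{Local compactness}

\begin{lemma}\label{local}
Consider smooth solutions of \eqref{thick} on unit disks, with values in a fixed compact set. Assume that the data $(j,\sigma,J,\nu)$ are $K$-invariant, involve no framings, and lie in a set which is compact in $C^\infty$.
\begin{enumerate}
\item Suppose that $Ku_k$ converges uniformly to a map into $U/K$. Then a subsequence converges smoothly on compact subsets, modulo gauge.
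\item There are $\hbar,C>0$ such that a solution of \eqref{vortex} on $B_1(z)$ of energy $E\le\hbar$ satisfies $\mf e(z)+|\nabla^Ad_Au(z)|^2\le CE$.
\end{enumerate}
\end{lemma}

\begin{proof}
The curvature is bounded, so in local Coulomb gauges $a$ is bounded in $W^{1,p}$ for all $p$ \cite{We}. If $du_k$ were unbounded on a compact subset, the usual rescaling argument would give a nonconstant holomorphic plane or half plane in $V$. In case (1) it would lie in a single orbit in $U$. This is impossible, since $\mc X_{\mf k}\cap J\mc X_{\mf k}=0$ there. For a sequence as in (2) it would have energy at most $\hbar$, which is also impossible. So in both cases $du$ is locally bounded, and elliptic bootstrapping bounds all derivatives. This proves (1).

In case (2), the pair $(v_s,\mu(u))$ solves the linear elliptic system
\[
\nabla^A_s(Jv_s)-\nabla_t^Av_s=-\mc X_{\mu(u)},\qquad \nabla_s^A\mu(u)=d\mu(v_s),\qquad\nabla_t^A\mu(u)=d\mu(Jv_s),
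\]
with $v_s\in TL_V$ and $\mu(u)=0$ on the boundary. We have just bounded its coefficients in $C^\infty$ on smaller disks. The linear elliptic estimate gives (2).
\end{proof}

\subsection{Ends and necks}

We use the following implication, valid for any $\kappa>0$:
\begin{equation}\label{decay}
(1+|z|)^\kappa\|f\|_{L^4(B_{1/2}(z))}\in L^2\quad\Longrightarrow\quad f\in L^{2,1}.
\end{equation}
Indeed, for $2<p\le4$ the $L^p$-norm of $f$ on $\{t\le|z|\le2t\}$ is then $O(t^{-\kappa})$. By \eqref{lorentz} its $L^{2,1}$-norm there is $O(t^{1-2/p-\kappa})$. This is summable over dyadic $t$ when $p$ is close to $2$.

\begin{lemma}\label{end}
Let $\bv$ solve \eqref{vortex} near infinity, with finite energy and relatively compact image. Then $Ku$ converges to a point of $X$, which lies in $L$ if $\mb A=\mb H$. Near infinity,
\[
(1+|z|)^\kappa\sup_{B_1(z)}\big(|d_Au|+|\nabla^Ad_Au|+|\mu(u)|\big)\in L^2.
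\]
Moreover there is a gauge near infinity in which $u$ converges and $|du|+|a|\le C|d_Au|$.
\end{lemma}

\begin{proof}
By Lemma \ref{local}(2), $\mu(u)\to0$, so $u\in U$ near infinity. By \eqref{energy}, Lemma \ref{annulus} applies with $f=\pi\circ u$, $b=\varpi(d_Au)$ and $r_1=\infty$. It gives the limit and the bound $\int_{|z|>t}\mf e\le Ct^{-4\kappa}$. Lemma \ref{local}(2) then gives the weighted estimate. Finally, choose the gauge in which $u$ lies in a slice through a point of the limit orbit. In it, $du$ and $\mc X_a$ are the components of $d_Au$ with respect to a direct sum decomposition of $TV$.
\end{proof}

\begin{lemma}\label{noneck}
Let $\bp_k\to\bp$ as in Definition \ref{gromov}, and let $c_k\in\mc C_{\lambda_k,w_k}$ converge to $c\in\mc C_0$. Then $Ku_k(c_k)\to Ku(c)$. If $c$ is near, then $u_k(c_k)\to u(c)$ in the gauges of Definition \ref{gromov}(1).
\end{lemma}

\begin{proof}
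We only need to consider the case in which $c$ is a node. Near a point which is not a node, choose a primitive $\omega'$ of $\omega$ or $\omega_X$ which vanishes on the Lagrangian. By \eqref{energy}, the energy form has the local primitive
\[
u_k^*\omega'-\langle\mu(u_k),a_k\rangle\qquad\text{or}\qquad(\pi\circ u_k)^*\omega'+\varpi(d_{A_k}u_k).
\]
The maps converge uniformly and the energies are bounded. So these primitives converge weakly in $L^2$, in the coordinate $\sz_\alpha$. In the second case we use $|\varpi|\le C|\mu|$. Hence the energy measures converge away from the nodes. Since the total energies converge, the energy of $\bp_k$ in a small neighborhood of $c$ is small for large $k$.

This neighborhood is an annulus or consists of punctured disks. We apply Lemma \ref{annulus} to each piece.
\begin{itemize}
\item On a component of scale $0$ or $\infty$, take $f=u_k$ and $b=0$.
\item On a component of scale $1$ with $c$ far, Lemma \ref{local}(2) shows that $\mu(u_k)$ is small. Take $f=\pi\circ u_k$ and $b=\varpi(d_{A_k}u_k)$.
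\item On a component of scale $1$ with $c$ near, $a_k$ is bounded, so $\partial_tu_k=J\partial_su_k+O(1)$. Take $f=(z,u_k)$, with $Y=\mb C\times V$, $Y'=\mb R\times L_V$ and $b=0$. Take $\Omega=C\,ds\wedge dt+\omega$ with $C$ large, and the density of $f^*\Omega$ in place of $\mf e$. Its integral is small, because both the energy and the area are small.
\end{itemize}
In each case the image of a slightly smaller neighborhood has small diameter. On the boundary of that neighborhood the maps converge uniformly. This proves the lemma.
\end{proof}

\end{document}
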